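\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
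\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pushforwards of log pairs]{Pushforwards of log pairs under morphisms to semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a logarithmic compactification of a klt pair which is proper over a semi-abelian variety $G$, and let $D\sim_\Q m(K_X+\Delta)$ be a Cartier divisor, where $m\geq1$ is rational. We show that after one isogeny of $G$ the pushforwards of all multiples of $D$ are generated by global logarithmic sections, on $G$ and on the boundary of a sufficiently fine compactification. We also obtain a logarithmic Chen-Jiang decomposition. For abelian varieties these are theorems of Meng. Global generation extends to log canonical pairs if $G$ is a torus and, using the existence of good minimal models, if $m>1$.
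\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the three main theorems of Meng \cite{Men21} from abelian varieties to semi-abelian varieties over $\C$. These are the targets of the quasi-Albanese morphisms of open varieties.

Let $f\colon X\to A$ be a morphism from a projective variety to an abelian variety. If $X$ is smooth, then $f_*\omega_X$ has the Chen-Jiang decomposition by \cite{CJ18,PPS17}, and so does $f_*\omega_X^{\otimes m}$ by \cite{LPS20}. In particular, an isogeny makes these sheaves globally generated. Meng \cite{Men21} and Jiang \cite{Jia20} extended this to klt pairs, and Benammar Ammar \cite{Ben26} showed that the decomposition fails for log canonical pairs. On semi-abelian varieties there is a generic vanishing theory for perverse sheaves \cite{LMW21}, and logarithmic plurigenera have been studied, for example in \cite{BT26}. We do not know of an earlier analogue of the generation or decomposition theorems there.

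Let $G$ be an extension of an abelian variety $A$ by a torus $T$ of dimension $r$. A \emph{compactification} of $G$ is a bundle $\pi\colon Y=G\times^TP\to A$, where $P$ is a smooth projective toric variety with torus $T$. Put $\partial Y=Y\setminus G$. Multiplication by $n$ extends to a finite morphism $[n]\colon Y\to Y$.

A \emph{log pair over $G$} is a projective log canonical pair $(X,\Delta)$ with a morphism $f\colon X\to Y$ such that $X^\circ=f^{-1}(G)$ is dense and every component of $\partial X=X\setminus X^\circ$ has coefficient one in $\Delta$. It is \emph{klt over $G$} if it is klt on $X^\circ$. An \emph{adjoint divisor of weight $m$} is a $\Q$-divisor $D\sim_\Q m(K_X+\Delta)$ which is integral on $X^\circ$, for instance a Cartier divisor. The weight $m$ is always a rational number $\geq1$. Let $X_n$ be the normalization of $X$ in the \'etale cover $X^\circ\times_{G,[n]}G$. We have a commutative diagram
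$$\begin{array}{ccc}
X_n&\xrightarrow{\ \nu_n\ }&X\\
{\scriptstyle f_n}\big\downarrow\ \ &&\ \big\downarrow{\scriptstyle f}\\
Y&\xrightarrow{\ [n]\ }&Y
\end{array}$$
and we put $D_n=\nu_n^*D$. On $G$, the sheaf $f_{n*}\cO_{X_n}(D_n)$ is simply $[n]^*f_*\cO_X(D)$.

\begin{thm}\label{main1}
Let $(X,\Delta)$ be a log pair which is klt over $G$, and $D$ an adjoint divisor of weight $m\geq1$. If $n$ is sufficiently divisible, then for every $l\geq1$ the sheaf $f_{n*}\cO_{X_n}(lD_n)$ is generated by its global sections on $Y\setminus\Sing\partial Y$, and in particular on $G$. It is globally generated on all of $Y$ provided that
\begin{equation}\label{star}
\text{no prime divisor of $X$ is mapped into $\Sing\partial Y$.}\tag{$*$}
\end{equation}
\end{thm}

The case $r=0$ is \cite[Theorem 1.1]{Men21}, which we use as the base of an induction. Condition \eqref{star} can always be reached by refining the compactifications, and it cannot be omitted. See Remark \ref{refine} and Example \ref{sharp}.

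For the next two statements we regard $f_*\cO_X(D)|_G$ as a \emph{log sheaf} $\cF(D)$. This means that we remember which of its twisted sections extend to sections of some $D_n$. Direct sums and pullbacks are required to respect these \emph{logarithmic sections}; see Definition \ref{logsheaf}. On an abelian variety all sections are logarithmic, and the statements become the direct summand and decomposition theorems \cite[Theorems 1.2 and 1.3]{Men21}.

\begin{thm}\label{main2}
Let $(X,\Delta)$ be a log pair which is klt over $G$, and $D$ an adjoint divisor. There is a generically finite surjective morphism $h\colon Z\to X$, with $Z$ smooth and projective and $\partial Z=h^{-1}(\partial X)$ a simple normal crossing divisor, such that $\cF(D)$ is a direct summand of the log sheaf $\cF(K_Z+\partial Z)$.
\end{thm}

\begin{thm}\label{main3}
Let $(X,\Delta)$ be a log pair which is klt over $G$, and $D$ an adjoint divisor. There is a finite decomposition of log sheaves
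$$\cF(D)\cong\bigoplus_{i\in I}\chi_i\otimes p_i^*\cF_i,$$
where $\chi_i$ is a character of $\pi_1(G)$ of finite order, $p_i\colon G\to G_i$ is a quotient with connected kernel, and $\cF_i$ is a continuously generated log sheaf on $G_i$. If $G_i$ is an abelian variety, then $\cF_i$ is M-regular.
\end{thm}

The proof of Theorem \ref{main1} has two parts. We first prove generation relative to $A$. The method of Popa and Schnell \cite{PS14} gives this on $X_n$ up to an error of size $O(1/n)$ along $\partial X$. The characters of $T$ that make a given section logarithmic form a rational polyhedron, and this lets us remove the error. We then prove generation for the pushforward to $A$. Meng's theorem does not apply directly, because the pair is not klt along $\partial X$ and the toric boundary need not move. We write $Y$ as a tower of $\PP^1$-bundles and resolve the pushforward at each step by pushforwards of klt pairs. This again introduces an error of size $O(1/n)$, which disappears on rounding down. Theorem \ref{main2} follows by the covering trick, and Theorem \ref{main3} is then deduced with Hodge modules.

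The first part works for all log pairs. This is relevant for a non-proper morphism $V\to G$, where the natural boundary $X\setminus V$ has components over $G$.

\begin{thm}\label{main4}
The conclusions of Theorem \ref{main1} hold for an arbitrary log pair over $G$ in each of the following cases:
\begin{enumerate}
\item[$\mathrm{(i)}$] $G$ is a torus. Here $n$ can be any multiple of the explicit integer $n_0$ of Proposition \ref{toric}.
\item[$\mathrm{(ii)}$] $m>1$.
\end{enumerate}
\end{thm}

Statement (ii) uses the existence of good minimal models for log canonical pairs, proved in the recent preprints \cite{Ope26} and \cite[Theorem 1.1]{HJL26}. Nothing else in this paper depends on it. We also record a concrete consequence of Theorem \ref{main1}.

\begin{coro}\label{open}
Let $V$ be a smooth quasi-projective variety with a quasi-finite morphism to a semi-abelian variety. Then $V$ has a finite abelian \'etale cover whose canonical bundle is generated by forms with logarithmic poles at infinity.
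\end{coro}

The remaining hypotheses are necessary. By \cite{Ben26}, generation fails for log canonical pairs when $m=1$ and $G$ is an elliptic curve. It also fails for every connected algebraic group which is not semi-abelian. See Example \ref{sharp}.

\section{Preliminaries}\label{2}

Pairs are projective and have effective $\Q$-boundaries. We allow finite disjoint unions, which are treated one component at a time. For a $\Q$-divisor $D$ we put $\cO_X(D)=\cO_X(\lfloor D\rfloor)$. For a log pair over $G$ we write $a=\pi\circ f$ and $a_n=\pi\circ f_n$. The formula $K_{X_n}+\Delta_n=\nu_n^*(K_X+\Delta)$ defines a log pair $(X_n,\Delta_n)$, which is klt over $G$ if $(X,\Delta)$ is.

Put $\hat A=\Pic^0(A)$. For a coherent sheaf $F$ on $A$, let $F^\gen$ be the image of
$$\bigoplus_{\alpha\in\hat A}H^0(A,F\otimes\alpha)\otimes\alpha^{-1}\to F.$$
Morphisms of sheaves preserve these subsheaves. We say that $F$ is \emph{generated by torsion twists} if the sum over torsion $\alpha$ maps onto $F$. Equivalently, $[n]^*F$ is globally generated for some $n$.

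We use the following facts from \cite{Hac04,PP03,PP11}. A GV-sheaf $F$ is nef. It is zero if $V^0(F)=\{\alpha\mid H^0(F\otimes\alpha)\neq0\}$ is empty, and it is a homogeneous vector bundle if $V^0(F)$ is finite. An M-regular sheaf is generated by the twists in any Zariski dense subset of $\hat A$.

\begin{thm}[{\cite[Theorem 1.1]{Men21}}]\label{meng}
Let $(X,\Delta)$ be klt, $a\colon X\to A$ a morphism, and $D\sim_\Q m(K_X+\Delta)$ a Cartier divisor with $m\geq1$. Then $a_*\cO_X(D)$ is generated by torsion twists.
\end{thm}

\begin{thm}[{Ambro, Fujino; \cite[Chapter 5]{Fuj17}}]\label{AF}
Let $(V,\Lambda)$ be a projective simple normal crossing pair, possibly reducible, with $\Lambda$ a boundary. Let $\phi\colon V\to Y$ and $q\colon Y\to S$ be morphisms of projective schemes, and $L\sim_\Q K_V+\Lambda+\phi^*H$ a Cartier divisor.
\begin{enumerate}
\item[$\mathrm{(i)}$] Every associated point of $R^j\phi_*\cO_V(L)$ is the generic point of the image of a stratum of $(V,\Lambda)$.
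\item[$\mathrm{(ii)}$] If $H$ is $q$-nef, and $q$-big on the image of every stratum, then $R^iq_*R^j\phi_*\cO_V(L)=0$ for $i>0$.
\end{enumerate}
\end{thm}

By Hacon's criterion \cite{Hac04}, it follows that if $H$ is semiample, then the pushforward of $\cO_V(L)$ to an abelian variety is a GV-sheaf.

The next lemma lets us pass to log resolutions.

\begin{lemma}\label{res}
Let $(X,\Delta)$ be log canonical, $D$ a $\Q$-Cartier $\Q$-divisor, $m\geq1$, and $\mu\colon W\to X$ a log resolution of $(X,\Delta+\{D\})$. There are a log smooth log canonical pair $(W,\Delta_W)$, klt over the klt locus of $(X,\Delta)$, and an integral divisor $D_W$ such that
\begin{equation}\label{crep}
D_W-m(K_W+\Delta_W)=\mu^*(D-m(K_X+\Delta))
\end{equation}
and $\cO_X(D)\subseteq\mu_*\cO_W(D_W)$, with equality outside $\Supp\{D\}$.

If $D$ is an adjoint divisor on a log pair over $G$, we can instead arrange that $(W,\Delta_W)$ is a log pair, $D_W$ is adjoint, and $\cO_{W_n}((D_W)_n)$ pushes forward to $\cO_{X_n}(D_n)$ for every $n$.
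\end{lemma}

\begin{proof}
Let $E\subset W$ be exceptional or the strict transform of a component of $\{D\}$. Let $d$ be its coefficient in $\mu^*D$ and $e\geq0$ its log discrepancy. Give $E$ the coefficient $d'=\lceil d+me\rceil-1$ in $D_W$ if $e>0$, and $d'=\lfloor d\rfloor$ if $e=0$. Then $d'\geq\lfloor d\rfloor$. By \eqref{crep}, the coefficient of $E$ in $\Delta_W$ is $1-(d+me-d')/m$. This lies in $[0,1]$, and is less than $1$ if $e>0$. Leave the other coefficients unchanged. For the last statement, use $d'=d+me\geq d$ when $E\subset\partial W$.
\end{proof}

The following two lemmas are forms of an argument of Popa and Schnell \cite[Theorem 1.7]{PS14}, which goes back to Viehweg.

\begin{lemma}\label{trick}
Let $f\colon X\to Y$ be a morphism from a log canonical pair $(X,\Delta)$ to a projective variety, $D\sim_\Q m(K_X+\Delta+f^*N)$ an integral divisor, and $F=f_*\cO_X(D)\neq0$. Suppose that $F(H)$ is globally generated for a Cartier divisor $H$. Then $F$ is the pushforward of an integral divisor
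$$D'\sim_\Q K_W+\Delta'+(f\mu)^*\big(N-\tfrac{m-1}{m}H\big)$$
on a resolution $\mu\colon W\to X$. Here $(W,\Delta')$ is log smooth and log canonical, and it is klt if $(X,\Delta)$ is.
\end{lemma}

\begin{proof}
By Lemma \ref{res} we may assume that $X$ is smooth and $|D+f^*H|=|B|+R$, where $|B|$ is free and $\Delta+R+B$ has simple normal crossing support for a general member $B$. Let $J$ be the part of $\lfloor\Delta+\frac{m-1}{m}R\rfloor$ supported on $R$. Then $0\leq J\leq R$. Since $F(H)$ is globally generated, $f_*\cO_X(D-R)=F$. Take $D'=D-J$ and $\Delta'=\Delta+\frac{m-1}{m}(R+B)-J$.
\end{proof}

\begin{lemma}\label{reg}
Let $f$, $D$, $N$ and $F$ be as above. Let $q\colon Y\to S$ be a morphism of projective varieties with fibers of dimension at most $r$, and $L$ a $q$-very ample divisor with $N\sim_{\Q,S}tL$. For every integer $c\geq m(r+1-t)$, the sheaf $F(cL)$ is $q$-generated and $R^iq_*F(cL)=0$ for $i>0$.
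\end{lemma}

\begin{proof}
Suppose that $F((c+1)L)$ is $q$-generated. Apply Lemma \ref{trick} with $H=(c+1)L+q^*H_0$, where $H_0$ is sufficiently ample. By Theorem \ref{AF}, $R^iq_*F(jL)=0$ if $i>0$ and $j+t>\frac{m-1}{m}(c+1)$. This inequality holds for all $j\geq c-r$. So $F(cL)$ is $0$-regular over $S$, and we conclude by descending induction on $c$.
\end{proof}

The proof of the next lemma follows Shibata \cite{Shi16}, who treats integral $m$.

\begin{lemma}\label{tors}
Let $(X,\Delta)$ be log canonical, $a\colon X\to A$ a morphism, $D\sim_\Q m(K_X+\Delta)$ an integral divisor and $F=a_*\cO_X(D)$. If $F=F^\gen$, then $F$ is generated by torsion twists.
\end{lemma}

\begin{proof}
We write $\hat A$ additively and put $V_j(D)=\{\alpha\mid h^0(D+a^*\alpha)\geq j\}$ for $j\geq1$. Let $\alpha\in V_j(D)$, and choose $\beta\in\hat A$ equal to $\frac{m-1}{m}\alpha$ modulo torsion. Apply the construction in Lemma \ref{trick} to $|D+a^*\alpha|$. On a resolution we get $D'=D-J+a^*\beta\sim_\Q K_X+\Delta'$, with $(X,\Delta')$ log smooth and log canonical, such that
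$$\alpha\in\beta+V_j(D')\subseteq V_j(D).$$
By \cite[Theorem 1.3]{Shi16}, $V_j(D')$ is a finite union of torsion translates of abelian subvarieties. Let $\tau+B$ be one which contains $\alpha-\beta$. Then $\alpha/m=0$ in $(\hat A/B)\otimes\Q$, so $\beta+\tau+B$ is also a torsion translate. Hence torsion points are dense in $V_j(D)$.

Let $F'\subseteq F$ be the subsheaf generated by torsion twists. By semicontinuity, $h^0(F'\otimes\alpha)\geq j$ on all of $V_j(D)$. So $F'$ and $F$ have the same twisted sections, and $F'=F^\gen$.
\end{proof}

We now define log sheaves. Put $\Char(G)=\Hom(\pi_1(G),\C^*)$, and let $L_\chi$ be the flat line bundle of a character $\chi$ of finite order.

\begin{defi}\label{logsheaf}
A \emph{log sheaf} $\cF$ on $G$ is a coherent sheaf $F$ together with subspaces $\Gamma_\chi(\cF)\subseteq H^0(G,F\otimes L_\chi)$, one for each $\chi$ of finite order. Direct sums are formed termwise, and $\Gamma_\chi(\rho\otimes\cF)=\Gamma_{\rho\chi}(\cF)$. If $p\colon G\to G'$ is a quotient with connected kernel, then $\Gamma_\chi(p^*\cF)$ is $p^*\Gamma_\psi(\cF)$ when $\chi=p^*\psi$, and is zero for all other $\chi$.

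We call $\cF$ \emph{continuously generated} if for every nonempty Zariski open set $\Omega\subseteq\Char(G)$ the map
$$\bigoplus_{\chi\in\Omega\text{ of finite order}}\Gamma_\chi(\cF)\otimes L_\chi^{-1}\to F$$
is surjective. The log sheaf $\cF(D)$ consists of $F=f_*\cO_X(D)|_G$ and the eigenspaces of
$$H^0(X_n,\cO_{X_n}(D_n))\subseteq H^0(G,[n]^*F)=\bigoplus_{\chi^n=1}H^0(G,F\otimes L_\chi).$$
\end{defi}

Finally, we recall some facts about Saito's algebraic mixed Hodge modules \cite{Sai88,Sai90,Sai91}. We use right $\mathcal D$-modules. We extend scalars to $\C$ by tensoring the morphisms with $\C$ and adjoining images of projectors. In particular, the twist $\cM\otimes\chi$ is defined as a summand of $[n]_*[n]^*\cM$. Pure modules are semisimple.

We fix an index $p_0$, consider modules with $F_{p_0-1}\cM=0$, and put $S(\cM)=F_{p_0}\cM$. For a projective morphism $h$ we have $S(\cH^ih_*\cM)=R^ih_*S(\cM)$. If $j\colon Z^\circ\to Z$ is the complement of a simple normal crossing divisor $\partial Z$ and $p_0=-\dim Z$, then $S(j_*\Q^H_{Z^\circ}[\dim Z])=\omega_Z(\partial Z)$.

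Let $p$ be smooth and surjective with connected fibers of dimension $k$. By \cite[4.2.4--4.2.6]{BBD82}, $\cH^ip_*\cM=0$ for $i<-k$, and $p^*\cH^{-k}p_*\cM[k]$ is a submodule of $\cM$. If $p$ is proper, then $p^*\cH^kp_*\cM[k](k)$ is a quotient of $\cM$.

\section{Positivity of pushforwards of log pairs}\label{3}

We begin with generation relative to $A$. Let $(X,\Delta)$ be any connected log pair over $G$, let $D$ be an adjoint divisor, and put $F_n=f_{n*}\cO_{X_n}(D_n)$. Let $M$ be the character lattice of $T$.

Work over an affine open set $S\subseteq A$ on which $Y=S\times P$, and let $\cV$ be the module of sections of $D$ on $X^\circ\cap a^{-1}(S)$. For a component $E$ of $\partial X$ define $v_E\in M^\vee$ by $\langle u,v_E\rangle=\ord_E(f^*z^u)$. This vector does not depend on the trivialization. For a cone $\sigma$ of the fan, $E$ meets the preimage of the chart $P_\sigma$ exactly when $v_E\in\sigma$. Condition \eqref{star} says that every $v_E$ lies on a ray.

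For $s\in\cV$ let $w_E(s)$ be the coefficient of $E$ in $\dv(s)+D$. For $u\in M_\Q$ put
\begin{align*}
\cV_\sigma(u)&=\{s\in\cV\mid w_E(s)+\langle u,v_E\rangle\geq0\text{ whenever }v_E\in\sigma\},\\
\cV(u)&=\{s\in\cV\mid w_E(s)+\langle u,v_E\rangle\geq0\text{ for all }E\},
\end{align*}
where only the $E$ meeting $a^{-1}(S)$ are considered. On a suitable affine \'etale cover $S'$ of $[n]^{-1}(S)$, the morphism $[n]$ is given by the $n$-th power map of $P$. Decomposing into eigenspaces gives
\begin{equation}\label{eigen}
H^0(S'\times P_\sigma,F_n)=\cO(S')\otimes_{\cO(S)}\bigoplus_{u\in\frac1nM/M}z^u\,\cV_\sigma(u).
\end{equation}
The same formula holds for $S'\times P$ and $\cV(u)$. This is the usual description of abelian covers, and polytopes of characters related to those below appear in \cite{Bud09}.

\begin{prop}\label{toric}
Let $k$ be a positive integer such that $kD$ is integral. Let $d$ be a positive common multiple of the nonzero minors of the matrix whose rows are the $v_E$ and the primitive generators of the rays. Put $n_0=kd^2$. If every $v_E\in\sigma$ lies on a ray of $\sigma$, then for all $u\in M_\Q$
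$$\cV_\sigma(u)=\sum_{x\in\frac1{n_0}M\,\cap\,(u-\sigma^\vee)}\cV(x).$$
\end{prop}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $e_j$ be the generators of $\sigma$, which are part of a basis. If $v_E=ce_j$, then $c$ divides $d$, so $w_E(s)/c\in\frac1{kd}\Z$. Rounding each $\langle u,e_j\rangle$ down to $\frac1{kd}\Z$ therefore does not change $\cV_\sigma(u)$. We may assume that $u\in\frac1{kd}M$.

For $0\neq s\in\cV$ consider the following system in $x\in M_{\mathbb R}$:
\begin{equation}\label{system}
\langle x,v_E\rangle\geq-w_E(s)\ \text{ for all }E,\qquad\langle x,e_j\rangle\leq\langle u,e_j\rangle\ \text{ for all }j.
\end{equation}
Its constants lie in $\frac1{kd}\Z$. If it is solvable, Cramer's rule applied to a minimal face gives a solution in $\frac1{n_0}M$. By Farkas' lemma, solvability is equivalent to finitely many non-strict linear inequalities on the constants, with integer coefficients independent of $s$. Since the constants lie in a lattice, there is an $\varepsilon>0$, independent of $s$, such that \eqref{system} is solvable as soon as it is solvable up to $\varepsilon$.

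Choose an effective $\pi$-very ample divisor $L$, supported on $\partial Y$ and disjoint from the chart of $\sigma$. Put $c=\lceil m(r+1)\rceil$. If $kd$ divides $n$, then $D_n$ is integral, and $F_n(cL)$ is $\pi$-generated by Lemma \ref{reg}. Since $[n]^*L=nL$, this sheaf is described by \eqref{eigen} for the divisor $D+\frac cnf^*L$. Let $\cV'(x)$ be the modules defined by this divisor. Generation on the chart of $\sigma$ and faithful flatness give
$$\cV_\sigma(u)=\sum_{x\in\frac1nM\,\cap\,(u-\sigma^\vee)}\cV'(x).$$
For large $n$ and $s\in\cV'(x)$, the point $x$ solves \eqref{system} up to $\varepsilon$. So $s\in\cV(x')$ for some $x'\in\frac1{n_0}M\cap(u-\sigma^\vee)$.
\end{proof}

The same $n_0$ works for all the multiples $lD$. Combining the proposition with \eqref{eigen} gives the following statement.

\begin{coro}\label{relgen}
For all $l,n_1\geq1$ and $n=n_0n_1$, the natural map
$$\pi^*[n_1]^*\big(a_{n_0*}\cO_{X_{n_0}}(lD_{n_0})\big)\to f_{n*}\cO_{X_n}(lD_n)$$
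is surjective on $Y\setminus\Sing\partial Y$. It is surjective on $Y$ if \eqref{star} holds.
\end{coro}

Next we study the pushforward to $A$. In the following two statements $P=(\PP^1)^r$, so $Y$ is a fiber product of bundles $\PP(\cO_A\oplus\gamma_j)$ with $\gamma_j\in\hat A$. The divisor $\partial Y$ is $\pi$-very ample.

Let $\cK_m(Y)$ be the class of direct summands of finite sums of sheaves $f_*\cO_X(D)\otimes\pi^*\alpha$. Here $(X,\Delta)$ is klt, $f\colon X\to Y$ is any morphism, $D\sim_\Q m(K_X+\Delta)$ is integral, and $\alpha\in\hat A$. Let $q\colon Y\to Y'$ be the $\PP^1$-bundle which forgets the first factor. Let $\Sigma=\Sigma^0+\Sigma^\infty$ be the sum of its two boundary sections, so that $\omega_q=\cO_Y(-\Sigma)$.

\begin{lemma}\label{step}
Let $f\colon X\to Y$ be a morphism such that $f^*\Sigma$ is a divisor and $(X,\Delta+tf^*\Sigma)$ is a klt pair for $0\leq t<1$. Let $D\sim_\Q m(K_X+\Delta+f^*\Sigma)$ be integral and $F=f_*\cO_X(D)$. For every $c\geq0$ there is an exact sequence
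$$0\to\cE_1\to\cE_0\to q_*F(c\Sigma)\to0\qquad\text{with }\cE_0,\cE_1\in\cK_m(Y').$$
\end{lemma}

\begin{proof}
Put $g=q\circ f$ and $\cO(1)=\cO_Y(\Sigma^0)$. We suppress twists by $\hat A$, which preserve $\cK_m$. Thus $\cO(2)=\cO_Y(\Sigma)$, and $q_*\cO(j)$ is a sum of such twists. Using the boundaries $\Delta+(1-\frac j{2m})f^*\Sigma$, we see that $q_*F(-j)\in\cK_m(Y')$ for $j=1,2$.

\emph{Step 1.} We claim that
\begin{equation}\label{split}
F=F'\oplus q^*\cE,\qquad R^1q_*F'(-2)=0.
\end{equation}
By Lemma \ref{reg} with $r=1$ and $t=2$, the sheaf $F$ is $q$-generated. Choose $H$ very ample on $Y'$ such that $F(q^*H)$ is globally generated. By Lemma \ref{trick}, $F(q^*H-\Sigma)$ is the pushforward of an integral divisor $\Q$-linearly equivalent to $K_W+\Delta'+\frac1m(g\mu)^*H$, with $(W,\Delta')$ klt. We absorb the last term into the boundary. By the cyclic covering construction \cite[Lemma 2.3]{Vie83}, $F(q^*H-\Sigma)$ is then a direct summand of $h_*\omega_Z$ for a morphism $h\colon Z\to Y$ with $Z$ smooth and projective.

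By semisimplicity, $\cH^0h_*\Q^H_Z[\dim Z]=\cM'\oplus q^*\cN[1]$, where $\cM'$ has no summand pulled back from $Y'$. Then $\cH^1q_*\cM'=0$, so $R^1q_*S(\cM')=0$. Hence the natural map
$$\mathcal S\to q^*R^1q_*\mathcal S\otimes\omega_q$$
given by duality is a split surjection for $\mathcal S=h_*\omega_Z$. This property passes to direct summands, and the map induces an isomorphism on $R^1q_*$. This proves \eqref{split}.

\emph{Step 2.} The resolution of the diagonal of $q$ and \eqref{split} give an exact sequence
$$0\to q^*q_*F'(-2)\otimes\cO(-1)\to q^*q_*F'(-1)\to F'(-1)\to0.$$
Twisting by $\cO(2c+1)$ and pushing forward gives the required resolution of $q_*F'(c\Sigma)$. The other summand of $q_*F(c\Sigma)$ is $\cE\otimes q_*\cO(2c)$. It remains to show that $\cE\in\cK_m(Y')$.

\emph{Step 3.} Let $H$ be sufficiently ample and $\Theta\in|\Sigma^0+q^*H|$ general. Its equation is $b_0x_0+b_1x_1$, where $x_0,x_1$ define $\Sigma^0,\Sigma^\infty$ and $b_0,b_1$ are general sections of very ample line bundles on $Y'$. Put $Z_0=\{b_0=b_1=0\}$. Then $g^{-1}(Z_0)$ has codimension at least two in $X$. The morphism $\Theta\to Y'$ is the blow-up of $Z_0$, with exceptional divisor $R\sim(\Theta-\Sigma)|_\Theta$.

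Put $X_\Theta=f^{-1}(\Theta)$. By Bertini's theorem, $(X_\Theta,\Delta|_{X_\Theta})$ is klt and $\cO_X(D)$ restricts to $\cO_{X_\Theta}(D|_{X_\Theta})$. Since $\Theta$ avoids the associated points of $R^1f_*\cO_X(D)$, this sheaf pushes forward to $F|_\Theta$. By adjunction,
$$D|_{X_\Theta}+mf^*R\sim_\Q m(K_{X_\Theta}+\Delta|_{X_\Theta}).$$
Lemma \ref{res} now gives a sheaf $\cE'\in\cK_m(Y')$ which contains $q_*(F|_\Theta)$ and equals it outside $Z_0$.

Consider the composition $\cE\to q_*F\to q_*(F|_\Theta)\to\cE'$. Outside $Z_0$, the projection in \eqref{split} gives a left inverse. Sections of $q_*F=g_*\cO_X(D)$ extend uniquely across $Z_0$, because $X$ is normal and $g^{-1}(Z_0)$ has codimension at least two. The same holds for its direct summand $\cE$. So the left inverse extends to $Y'$, and $\cE$ is a direct summand of $\cE'$.
\end{proof}

\begin{prop}\label{bounded}
Let $F\in\cK_m(Y)$, let $b=\lceil m\rceil$, and let $c\geq mr$ be an integer. The image of
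$$\pi_*F(c\,\partial Y)\to\pi_*F((c+b)\partial Y)$$
is contained in $\big(\pi_*F((c+b)\partial Y)\big)^\gen$.
\end{prop}

\begin{proof}
We may assume that $F=f_*\cO_X(D)$, with $(X,\Delta)$ connected, log smooth and klt. We use induction on $r$. The case $r=0$ is Theorem \ref{meng}. If $f(X)\subseteq\Sigma$, the map is zero. Otherwise we may assume that $\Delta+f^*\Sigma$ has simple normal crossing support.

Let $\Delta^+$ be obtained from $\Delta$ by raising the coefficients along $f^{-1}(\Sigma)$ to one. Put $D^+=D+m(\Delta^+-\Delta)$, so that $D\leq D^+\leq D+bf^*\Sigma$. An $n$-th root of $\gamma_1$ gives a cyclic cover $\tilde Y\to Y$ of degree $n$ over $Y'$, branched along $\Sigma$, where $\tilde Y$ is of the same form as $Y$. Let $\nu\colon\tilde X\to X$ be the normalized pullback, with its morphism $\tilde f\colon\tilde X\to\tilde Y$. For sufficiently divisible $n$, the divisor $\tilde f^*\tilde\Sigma$ is reduced, $\nu^*D^+$ is integral, and
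$$\nu^*(K_X+\Delta^+)=K_{\tilde X}+\tilde\Delta+\tilde f^*\tilde\Sigma\quad\text{with }\tilde\Delta\geq0.$$
This pair is log canonical, and it is klt outside $\tilde f^{-1}(\tilde\Sigma)$. So Lemma \ref{step} gives a resolution $0\to\cE_1\to\cE_0\to\cE\to0$ of
$$\cE=(qf\nu)_*\cO_{\tilde X}\big(\nu^*(D^++cf^*\Sigma)\big).$$
The invariant part of $\cE$ is $(qf)_*\cO_X(D^++cf^*\Sigma)$. Hence the inclusion $q_*F(c\Sigma)\to q_*F((c+b)\Sigma)$ factors through $\cE$.

Let $\pi'\colon Y'\to A$ be the projection. Lemma \ref{reg} gives $R^1\pi'_*\cE_1(c\,\partial Y')=0$, so $\pi'_*\cE_0(c\,\partial Y')$ maps onto $\pi'_*\cE(c\,\partial Y')$. By the induction hypothesis for $\cE_0$, the image of $\pi'_*\cE(c\,\partial Y')$ is contained in $\big(\pi'_*\cE((c+b)\partial Y')\big)^\gen$. The factorization above gives the statement for $F$.
\end{proof}

The constants $b$ and $c$ do not depend on $F$. This allows us to apply the proposition to all the covers $X_n$ at once.

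\begin{prop}\label{down}
Let $(X,\Delta)$ be a log pair which is klt over $G$, and $D$ an adjoint divisor. Then $a_*\cO_X(D)$ is generated by torsion twists.
\end{prop}

\begin{proof}
By Lemma \ref{res} we may assume that the pair is log smooth and $P=(\PP^1)^r$. Then $X_n$ has quotient singularities and $(X_n,\Delta_n-\frac1m\partial X_n)$ is klt. For sufficiently divisible $n$ the divisor $D_n$ is integral, so $f_{n*}\cO_{X_n}(D_n-\partial X_n)\in\cK_m(Y)$. Fix an integer $c>mr$. By Proposition \ref{bounded},
$$a_{n*}\cO_{X_n}(D_n)\subseteq\big(a_{n*}\cO_{X_n}(D_n+(c+b)f_n^*\partial Y)\big)^\gen.$$
The quotient of $X_n$ by the $n$-torsion subgroup of $T$ is $X\times_{A,[n]}A$. Projecting to the invariants, we obtain
$$[n]^*a_*\cO_X(D)\subseteq\big([n]^*a_*\cO_X(D+\tfrac{c+b}{n}f^*\partial Y)\big)^\gen.$$
For large $n$ the two divisors have the same round-down. Thus $F=a_*\cO_X(D)$ satisfies $[n]^*F=([n]^*F)^\gen$. Now $F$ is a direct summand of $[n]_*[n]^*F$, and $[n]_*$ takes an element of $\hat A$ to a sum of elements of $\hat A$. So $F=F^\gen$. We conclude by Lemma \ref{tors}, applied to $\lfloor D\rfloor\sim_\Q m(K_X+\Delta-\frac1m\{D\})$.
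\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $n_0$ be as in Proposition \ref{toric} and put $\mathcal R_l=a_{n_0*}\cO_{X_{n_0}}(lD_{n_0})$. Choose an effective $\pi$-ample divisor $L$ with support $\partial Y$. For small $\varepsilon>0$ the boundary $\Delta_{n_0}-\varepsilon f_{n_0}^*L$ is klt, so $\Delta_{n_0}$ is $\Q$-linearly equivalent over $A$ to a klt boundary. By \cite{BCHM10}, a Veronese subalgebra of $\bigoplus_l\mathcal R_l$ is finitely generated over $\cO_A$, and hence so is the whole algebra.

Apply Proposition \ref{down} to the finitely many positive degrees of the generators. This gives an $n_1$ such that $[n_1]^*\mathcal R_l$ is globally generated for all $l\geq1$. By Corollary \ref{relgen}, every multiple $n$ of $n_0n_1$ has the required property.
\end{proof}

\begin{rem}\label{refine}
Condition \eqref{star} can be achieved without changing the spaces $H^0(X_n,\cO_{X_n}(D_n))$. First make the pair log smooth by Lemma \ref{res}. Then subdivide the fan so that, for each stratum of $\partial X$, the cone spanned by the corresponding $v_E$ is a union of cones. As in \cite{AK00}, the normalized main component of the base change is a toroidal modification of $(X,\partial X)$ whose rays map to rays. With the crepant boundary it is a log pair satisfying \eqref{star}.
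\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $(X,\Delta)$ is log smooth and $\cF(D)\neq0$. Let $n=n_0n_1$ be as in the previous proof, let $n'$ be a multiple of $n$, and let $E$ be a prime divisor over $X_{n'}$. We claim that every section of $D_{n'}$ vanishes along $E$ at least to the order of a general section of $D_n$.

By \eqref{eigen}, it is enough to consider local sections $z^us$ with $s\in\cV(u)$. The inequalities defining $\cV(x)$ cut out a rational polyhedron of points $x$ with $s\in\cV(x)$. The affine function $x\mapsto\ord_E(z^xs)$ is nonnegative on it, since $z^xs$ is a section on some cover when $x$ is rational. So the function attains its minimum on a minimal face, hence at a point $x\in\frac1{n_0}M$. Then $z^xs$ is a local section of the pullback of $\mathcal R_1$, which is generated by global sections of $D_n$. This proves the claim.

Let $X'$ be a component of $X_n$, regarded as a log pair through $f\circ\nu_n$. The trace makes $\cF(D)$ a direct summand of $\cF(D_n|_{X'})$. Apply Lemma \ref{res} to a log resolution $W\to X'$ of the linear system $|D_n|$. We get $|D_W|=|B|+R$, where $|B|$ is free and the $\Q$-divisor $R$ is integral over $G$. By Theorem \ref{main1}, the local sections of the pushforward of $D_W$ to $G$ vanish along $R$. By the claim, so do the sections on all the covers of $W$. Hence $\cF(D_W-J)=\cF(D_W)$ whenever $0\leq J\leq R$.

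Take $J=\lfloor\Delta_W+\frac{m-1}mR\rfloor$ over $G$ and $J=\frac{m-1}mR$ along $\partial W$. As in Lemma \ref{trick}, $D'=D_W-J$ is an adjoint divisor of weight one for a log smooth log pair $(W,\Delta')$ which is klt over $G$.

Write $K_W=\dv(\omega)$ and $D'-K_W-\Delta'=\frac1k\dv(\psi)$ with $k$ minimal. Let $Z$ be a log resolution of the normalization of $W$ in the field $\C(W)(\psi^{1/k})$. For a rational function $s$, the multivalued form $s\psi^{1/k}\omega$ has divisor $\dv(s)+D'-\Delta'$ on $W$. It is regular on $Z$ over $G$ exactly when the coefficients over $G$ are greater than $-1$. It has logarithmic poles along $\partial Z$ exactly when, in addition, the coefficients along $\partial W$ are at least $-1$. These conditions say that $\dv(s)+D'\geq0$, and the same computation applies on every cover. So $\cF(D')$ is an eigensummand of $\cF(K_Z+\partial Z)$.
\end{proof}

We turn to the decomposition. As in \cite{PPS17} for abelian varieties, it comes from a decomposition of Hodge modules. Let $j\colon G\to Y$ be the inclusion. A mixed Hodge module $\cM$ on $G$ defines a log sheaf $\cF(\cM)$, with underlying sheaf $S(\cM)$ and
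$$\Gamma_\chi(\cM)=H^0\big(Y,S(j_*(\cM\otimes\chi))\big).$$
A surjective homomorphism $p\colon G\to G'$ extends to suitable compactifications. Since $j_*$ is exact and $S$ commutes with projective pushforward, we have
\begin{equation}\label{push}
\Gamma_{p^*\psi}(\cM)=\Gamma_\psi(\cH^0p_*\cM).
\end{equation}
In particular, $\cF(\cM)$ does not depend on $Y$.

Suppose that the kernel $K$ of $p$ is connected of dimension $k$, and that $\cM=p^*\cN[k]$. Then $\cH^0p_*(\cM\otimes\chi)$ is $\cN\otimes\psi\otimes H^k(K)$ if $\chi=p^*\psi$, and is zero otherwise. The space $F^kH^k(K)$ is spanned by the invariant volume form. Using the index $p_0+k$ for $\cN$, we deduce from \eqref{push} that
\begin{equation}\label{pull}
\cF(p^*\cN[k])=p^*\cF(\cN).
\end{equation}

A semisimple perverse sheaf on $G$ is \emph{degenerate} if it has a nonzero summand $\rho\otimes p^*\cQ[\dim K]$, where $\rho\in\Char(G)$ and $p$ is the quotient by a connected subgroup $K\neq0$. We use the same word for pure Hodge modules. Put $V^i(\cP)=\{\chi\in\Char(G)\mid H^i(G,\cP\otimes\chi)\neq0\}$. We need two results from \cite{LMW21}, where the earlier work on which they rest is discussed.
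\begin{enumerate}
\item[(a)] For a perverse sheaf $\cP$, the set $V^i(\cP)$ is a finite union of translates of subgroups $\Char(G/K)$ with $K$ connected. It is a proper subset if $i\neq0$.
\item[(b)] A simple nondegenerate perverse sheaf has nonzero Euler characteristic.
\end{enumerate}

\begin{lemma}\label{codim}
If $\cP$ is semisimple and nondegenerate, $i>0$, and $\rho\Char(G/K)\subseteq V^{-i}(\cP)$, then $\dim K>i$.
\end{lemma}

\begin{proof}
By (a), for general $\psi\in\Char(G/K)$ we have
$$0\neq H^{-i}(G,\cP\otimes\rho\psi)=H^0\big(G/K,{}^p\cH^{-i}p_*(\cP\otimes\rho)\otimes\psi\big).$$
So $i\leq\dim K$. If equality held, the pullback of this perverse cohomology sheaf would be a nonzero subobject of $\cP\otimes\rho$.
\end{proof}

\begin{prop}\label{cont}
If $\cM$ is pure and nondegenerate, then $\cF(\cM)$ is continuously generated. If moreover $G$ is an abelian variety, then $S(\cM)$ is M-regular.
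\end{prop}

\begin{proof}
We use induction on $r$. Suppose first that $G=A$. Twisting by a unitary character $\chi$ preserves polarizable complex Hodge modules \cite{PPS17}. Strictness and the hard Lefschetz theorem give
$$H^i(A,S(\cM)\otimes L_\chi)\subseteq H^i(A,\cM\otimes\chi)\cong H^{-i}(A,\cM\otimes\chi).$$
By Lemma \ref{codim}, $S(\cM)$ is M-regular. The torsion points of a nonempty open set $\Omega\subseteq\Char(A)$ are Zariski dense in $\hat A$, so $\cF(\cM)$ is continuously generated.

Now choose $\Gm\subseteq T$ and let $q\colon G\to G'=G/\Gm$ be the quotient. Let $\iota\colon G\to\PP$ be its completion to a $\PP^1$-bundle $\bar q\colon\PP\to G'$, with boundary sections $\Sigma^0$ and $\Sigma^\infty$. Since $[n]_*[n]^*\cM=\bigoplus_{\chi^n=1}\cM\otimes\chi$, the module $[n]^*\cM$ is nondegenerate, and its continuous generation implies that of $\cM$. We may therefore assume that the $V$-filtrations along $\Sigma^0$ and $\Sigma^\infty$ jump only at integers.

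Put $S_0=S(\iota_{!*}\cM)$. Nondegeneracy gives $\cH^1\bar q_*\iota_{!*}\cM=0$. So $R^1\bar q_*S_0=0$, and $S_0(\Sigma^0)$ is $\bar q$-generated. Let $\chi$ be a character of finite order which is nontrivial on $\Gm$. Locally over $G'$, twisting by $\chi$ amounts to multiplying by $z^u$ with $0<u<1$. Along a boundary section, $S(\iota_*\cM)$ and $S_0$ are the intersections of $\iota_*S(\cM)$ with $V_0$ and $V_{<0}=V_{-1}$ respectively \cite[3.2]{Sai88}. Multiplication by $z^u$ shifts the $V$-filtration by $u$ at one section and by $-u$ at the other. Hence, locally over $G'$,
$$S(\iota_*(\cM\otimes\chi))=z^uS_0(\Sigma^0).$$
Moreover $\iota_!(\cM\otimes\chi)=\iota_*(\cM\otimes\chi)$, as the local monodromies have no eigenvalue one. So $\cN=q_*(\cM\otimes\chi)$ is a pure Hodge module in degree zero, and
\begin{equation}\label{onto}
q^*S(\cN)\to S(\cM)\otimes L_\chi\quad\text{is surjective.}
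\end{equation}

We claim that $\cN$ is nondegenerate unless $\chi|_{\Gm}$ belongs to a fixed finite set. Suppose that $\cN$ has a summand $\rho\otimes p^*\cQ[k]$, where $p\colon G'\to G'/K'$ and $k=\dim K'>0$. Taking $K'$ maximal, we may assume that $\cQ$ is simple and nondegenerate. By (a) and (b), $V^{-k}(\cM)$ contains $\chi\rho^{-1}\Char(G'/K')$. Let $\rho'\Char(G/K)$ be a component of $V^{-k}(\cM)$ containing this set. Then $K\subseteq q^{-1}(K')$, and $\dim K>k$ by Lemma \ref{codim}. So $K=q^{-1}(K')\supseteq\Gm$ and $\chi|_{\Gm}=\rho'|_{\Gm}$. There are only finitely many components, which proves the claim.

Given $\Omega$, choose $\chi\in\Omega$ of finite order such that $\chi|_{\Gm}$ is nontrivial and avoids this finite set. By induction, $S(\cN)$ is generated by the spaces $\Gamma_\psi(\cN)$ with $\chi\cdot q^*\psi\in\Omega$. We conclude by \eqref{push} and \eqref{onto}.
\end{proof}

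\begin{proof}[Proof of Theorem \ref{main3}]
In the proof of Theorem \ref{main2} the log sheaf $\cF(D)$ is cut out by two finite group actions. We first make these simultaneous. Let $H$ be the Galois group of $X'\to X$, and choose $W\to X'$ equivariantly. Then $R$, $J$ and $D'$ are invariant. Replacing $B$ by the average of its translates under $H$ makes $\Delta'$ invariant. By convexity, $(W,\Delta')$ is still a log pair which is klt over $G$.

Let $\tau\colon W\to\bar W=W/H$ be the quotient. Write $K_W+\Delta'=\tau^*(K_{\bar W}+\bar\Delta)$ and $D'=\tau^*\bar D$. Then $(\bar W,\bar\Delta)$ is a log pair which is klt over $G$, and $\bar D\sim_\Q K_{\bar W}+\bar\Delta$. Along a divisor over $G$ with ramification index $e$, the coefficient of $\{\bar D\}$ is at most $1-1/e$, and that of $\bar\Delta$ is at least $1-1/e$. So we can subtract the part of $\{\bar D\}$ over $G$ from both divisors. Taking invariants shows that $\cF(D)=\cF(\bar D)$. By Lemma \ref{res}, we are reduced to the case where $m=1$ and the pair is log smooth.

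In this case $\cF(D)$ is an eigensummand of $\cF(K_Z+\partial Z)$ for a cyclic cover $Z$, which we resolve equivariantly. Let $g\colon Z^\circ\to G$ be the induced morphism. By the facts recalled in Section \ref{2},
$$\cF(K_Z+\partial Z)=\cF(\cH^0g_*\Q^H_{Z^\circ}[\dim Z]).$$
Hence $\cF(D)=\bigoplus_i\cF(\cM_i)$ for simple summands $\cM_i$ of this module with $S(\cM_i)\neq0$. They have strict support $g(Z^\circ)$, because $g_*\omega_{Z^\circ}$ is torsion-free on $g(Z^\circ)$.

For each $i$, choose a connected subgroup $K_i$ of maximal dimension $k_i\geq0$ such that the perverse sheaf of $\cM_i$ has a nonzero summand $\chi_i\otimes p_i^*\cQ_i[k_i]$, where $p_i\colon G\to G_i=G/K_i$. On an open subset of a general coset of $K_i$ in $g(Z^\circ)$, the character $\chi_i$ defines a rank one subsystem of the cohomology of a smooth projective family. By \cite[Corollaire 4.2.8]{Del71} such a subsystem has finite order. After twisting $\cQ_i$, we may thus assume that $\chi_i$ has finite order.

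Put $\cN_i=\cH^{-k_i}p_{i*}(\cM_i\otimes\chi_i^{-1})$, which is nonzero. Since $\cM_i$ is simple, $\cM_i\cong\chi_i\otimes p_i^*\cN_i[k_i]$. The module $\cN_i$ is pure, and it is nondegenerate by the choice of $K_i$. The theorem follows from \eqref{pull} and Proposition \ref{cont}.
\end{proof}

\section{Applications}\label{4}

We first apply Corollary \ref{relgen} to log canonical pairs. For this we need a substitute for Proposition \ref{down}. It concerns only abelian varieties, and we include a proof for lack of a reference. The following lemma is well known.

\begin{lemma}\label{CY}
Let $(C,\Delta_C)$ be a connected dlt pair with $K_C+\Delta_C\sim_\Q0$, and let $C\to K'\to A$ be the Stein factorization of a morphism to $A$. Then $K'$ is an \'etale cover of a coset of an abelian subvariety $K$, and every log canonical center dominates $K'$.
\end{lemma}

\begin{proof}
On a log resolution write $K_W+B$ for the pullback of $K_C+\Delta_C$. We may assume that each center is the image of a component of $B^{=1}$. The divisor $\lceil-B^{<1}\rceil$ has pushforward $\cO_C$. So the pushforward of $\cO_{K'}$ to the coset generated by the image of $C$ is a GV-sheaf. Its $V^0$ is finite, so it is a homogeneous vector bundle. Thus $K'$ is finite and flat over this coset with numerically trivial discriminant, hence \'etale.

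Let $S$ be the sum of the components of $B^{=1}$ which do not dominate $K'$. The pushforward of $\lceil-B^{<1}\rceil-S$ to $K'$ is a nonzero ideal sheaf and a GV-sheaf. It has a nonzero twisted section, so it equals $\cO_{K'}$. Hence $S=0$.
\end{proof}

\begin{prop}\label{lc}
Let $(X,\Delta)$ be a connected log canonical pair, $a\colon X\to A$ a morphism, and $D\sim_\Q m(K_X+\Delta)$ an integral divisor with $m>1$. Then $a_*\cO_X(D)$ is generated by torsion twists.
\end{prop}

\begin{proof}
Assume that the sheaf is nonzero. For divisible $l$, the sheaf $a_*\cO_X(lD)$ is a nonzero GV-sheaf by \cite[Variant 5.5]{PS14}, so $K_X+\Delta$ is pseudoeffective. By \cite{Ope26} and \cite[Theorem 1.1]{HJL26}, such a pair has a good minimal model. We apply Lemma \ref{res} and run a minimal model program with scaling, which terminates by \cite[Theorem 4.1]{Bir12}. Its steps are over $A$ and preserve $a_*\cO_X(D)$. So we may assume that $(X,\Delta)$ is dlt and $D\sim_\Q g^*H$, where $g\colon X\to Z$ is surjective and $H$ is ample.

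\emph{Step 1.} Let $Z_1,\dots,Z_s=Z$ be the images of $X$ and of its log canonical centers, ordered by increasing dimension. Take a log resolution $\mu\colon W\to X$ and write $K_W+B=\mu^*(K_X+\Delta)$. We arrange that for $j<s$ the preimage of $Z_1\cup\dots\cup Z_j$ is a divisor having simple normal crossings with $B$ and $\mu^*D$. Let $S_j$ be the sum of the components of $B^{=1}$ in this preimage, with $S_0=0$. Any stratum of $B^{=1}$ in the preimage lies in $S_j$.

Since $X$ is smooth at the generic points of its centers, $\mu^*D$ is integral along $B^{=1}$. The divisor $L=\lceil\mu^*D-B^{<1}\rceil$ satisfies
$$\mu_*\cO_W(L)=\cO_X(D),\qquad L\sim_\Q K_W+\Lambda+\tfrac{m-1}m(g\mu)^*H,$$
where $\Lambda$ is a boundary with $\lfloor\Lambda\rfloor=B^{=1}$. Put $V_j=S_j-S_{j-1}$ for $j<s$, and $V_s=W$. Then $\cO_W(L)$ is filtered by the sheaves $\cO_W(L-S_j)$, with quotients $\cO_{V_j}(L-S_{j-1})$.

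Let $h=(g\mu,a\mu)\colon W\to Z\times A$, and let $\alpha\in\hat A$ be torsion. For $j<s$ no stratum of $(W,\Lambda-S_j)$ maps into $Z_j$. By Theorem \ref{AF}(i), the short exact sequences of the filtration, twisted by $\alpha$, stay exact under $h_*$ and $(g\mu)_*$. By Theorem \ref{AF}(ii) on $Z$, they stay exact on global sections. It is therefore enough to prove the following. If $V$ is a connected component of $V_j$ and $\cQ=h_*\cO_V(L-S_{j-1})$, then the pushforward of $\cQ$ to $A$ is generated by torsion twists. By adjunction, Theorem \ref{AF} applies to this line bundle on $V$, and all the strata map onto $Z_j$.

\emph{Step 2.} Let $z\in Z_j$ be very general, and let $C$ run through the images in $X$ of the components of $V$. Each $C$ is a center or is $X$. By adjunction, Lemma \ref{CY} applies to the connected components $C'$ of the fiber $C_z$. The abelian subvariety $K$ depends only on $C$, by rigidity. By the last part of the lemma, it is unchanged on passing to a smaller center which dominates $Z_j$. Since $V$ is connected, $K$ is the same for all $C$. We claim that $\cQ|_{z\times A}$ is a direct sum of torsion line bundles on cosets of $K$.

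Let $L_C$ be $\cO_X(D)|_C$ modulo torsion. A local section of $\cQ$ lifts to $\cO_X(D)$, and it is zero exactly when the lift vanishes along every $C$. So $\cQ$ embeds in $\bigoplus_C(g,a)_*L_C$. For suitable $k$ there is a nonzero map $L_C^{\otimes k}|_{C'}\to\cO_{C'}$. Hence the pushforward of $L_C|_{C'}$ to $K'$ has rank at most one. If it is nonzero, it embeds in a line bundle $L'$ with $L'^{\otimes k}\subseteq\cO_{K'}$.

By generic base change, $\cQ|_{z\times A}$ is a GV-sheaf, so it is nef. It can therefore map nontrivially to the pushforward of $L'$ only if $L'$ is torsion. Thus $\cQ|_{z\times A}$ embeds in a direct sum of torsion line bundles on cosets of $K$. On each coset it is a GV-sheaf with finite $V^0$, hence a homogeneous subbundle of this sum. The claim follows.

\emph{Step 3.} We finish with an argument used by Jiang \cite{Jia20} for klt pairs. Let $p\colon Z\times A\to Z\times A/K$ be the projection, and put $\cP_\alpha=p_*(\cQ\otimes\alpha)$ for $\alpha\in\hat A$. These sheaves have no nonzero local sections supported over a proper closed subset of $Z_j$. By Step 2 there are torsion points $\alpha_i$, with distinct restrictions to $K$, such that
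$$\phi\colon\cQ'=\bigoplus_i\alpha_i^{-1}\otimes p^*\cP_{\alpha_i}\to\cQ$$
is an isomorphism over a dense open subset of $Z_j$. So $\phi$ is injective. Let $\mathcal C$ be its cokernel.

For every $\alpha\in\hat A$, the map $p_*(\phi\otimes\alpha)$ is an isomorphism and $R^1p_*(\cQ'\otimes\alpha)$ is a sum of copies of $\cP_\alpha$. Hence $p_*(\mathcal C\otimes\alpha)=0$. Twist by a sufficiently ample divisor on $Z$ and push forward to $A$. Then $\cQ'$ and $\cQ$ give GV-sheaves, so $\mathcal C$ gives a GV-sheaf without twisted sections. It follows that $\mathcal C=0$.

The image in $Z\times A/K$ of each stratum of $V$ is generically finite over $Z_j$, so $H$ is nef and big on it. Apply Theorem \ref{AF}(ii) over $A/K$ and over a point. We find that the pushforward of $\cP_{\alpha_i}$ to $A/K$ has no higher cohomology after any twist by $\Pic^0(A/K)$. It is thus M-regular, and generated by torsion twists. Since $\phi$ is an isomorphism, the pushforward of $\cQ$ to $A$ is also generated by torsion twists.
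\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Statement (i) is Corollary \ref{relgen} when $A$ is a point. For (ii) we repeat the proof of Theorem \ref{main1}, with Proposition \ref{lc} in place of Proposition \ref{down}. The algebra $\bigoplus_l\mathcal R_l$ is finitely generated, because each component of $X_{n_0}$ which contributes in positive degree has a good minimal model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
Choose a simple normal crossing compactification $X$ of $V$ to which the morphism extends as $f\colon X\to Y$. Put $\Delta=\partial X$ and $D=K_X+\partial X$. This log pair is klt over $G$. Each point of $V$ is isolated in its fiber, so $\cO_X(D)$ is $f$-generated there by Zariski's main theorem. By Theorem \ref{main1}, the sections of $K_{X_n}+\partial X_n$ generate the canonical bundle of $\nu_n^{-1}(V)$ for sufficiently divisible $n$.
\end{proof}

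We end with examples showing that the hypotheses are needed.

\begin{exam}\label{sharp}
(i) The normalization in the definition of $X_n$ is essential. Let $f\colon\PP^1\to\PP^1$ be the squaring map, $\Delta=0+\infty$ and $D=0$. Then $f_*\cO_X=\cO\oplus\cO(-1)$, so $[n]^*f_*\cO_X$ is never generically generated.

(ii) Condition \eqref{star} cannot be dropped. With the same pair and divisor, let $f\colon\PP^1\to\PP^2$ be given by $t\mapsto(t^2,t^3)$. Each component of $X_n$ is the normalization of a translate of the cuspidal cubic. The corresponding summand of $f_{n*}\cO_{X_n}$ has one section and needs two generators at the origin.

(iii) Theorem \ref{main4} does not extend to $m=1$ for general $G$. By \cite[Theorem A]{Ben26}, there is a log smooth log canonical surface over an elliptic curve for which $f_*\cO_X(K_X+\Delta)$ is a nonsplit extension of $\cO$ by $\cO$. No isogeny makes it globally generated. Together with \cite[Theorem B]{Ben26}, this also shows that Theorem \ref{main3} fails for log canonical pairs for every integer $m\geq1$.

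(iv) A connected algebraic group which is not semi-abelian contains $\mathbb A^1$ as a closed subgroup. This curve is simply connected and has no nonzero logarithmic pluricanonical forms. So the analogue of Theorem \ref{main1} fails on every finite \'etale cover of such a group.
\end{exam}

\end{document}
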